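\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cI}{\mathfrak{I}}
\newcommand{\cD}{\mathfrak{D}}
\newcommand{\cC}{\mathfrak{C}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Two-sided domination]{Two-sided domination of subordinate martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We replace the continuous-time sparse domination of Domelevo and Petermichl by a smaller positive bilinear bound that can be reversed. This determines the best constant in the weighted $L^p\to L^q$ estimate for the maximal function of a subordinate martingale, up to factors depending only on $p$ and $q$. The result holds for every pair of weights, every filtration and all $1<p,q<\infty$, in strong and in weak type. In the dyadic case it extends the two-weight theorem of Nazarov, Treil and Volberg from $p=2$ to all $p$. We allow subordination up to a predictable drift. The lower bounds also hold for ordinary differential subordination under a condition on predictable jumps, and we show that this condition cannot be omitted. We also show that sparse operators can overestimate the best constant by an unbounded factor.
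\end{abstract}

\maketitle

\section{Introduction}

Consider two Hilbert space valued c\`adl\`ag martingales, with $Y$ differentially subordinate to $X$ in the sense of Burkholder \cite{Bur} and Wang \cite{Wan}. Domelevo and Petermichl \cite{DP} (see also \cite{DPS}) bounded the maximal function $Y^*$ by $8\,\mathcal S(X)$, where $\mathcal S$ is a sparse operator. They deduced that
\begin{equation}\label{old}
\|Y^*\|_{L^p(w)}\le c_p\,Q_p(w)^{\max\{1,\frac1{p-1}\}}\|X\|_{L^p(w)},
\end{equation}
where $Q_p(w)=\sup_\tau\|w_\tau u_\tau^{p-1}\|_\infty$ and $u=w^{-1/(p-1)}$. The exponent is optimal, but this concerns only the worst weight with a given characteristic. For an individual weight, the passage to the sparse operator can already lose an unbounded factor.

\medskip

We give a domination without such a loss. For non-negative uniformly integrable martingales $u$ and $w$, let $\Gamma$ be the compensator of $\int\sqrt{\dd[u]\,\dd[w]}$. The simplest case of our result is
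\[
\sup\big\{\E[w_\infty Y^*]:\ |X_\infty|\le u_\infty\big\}\simeq\E\big[w_\infty u^*+u_\infty w^*+\Gamma_\infty\big],
\]
with absolute constants. This bound is bilinear rather than trajectory-wise. Its right hand side is controlled by sparse forms, but not conversely.

\medskip

The general form of the domination identifies the best constant in \eqref{old} for each weight. That constant is comparable to $\T+\T^*$, where
\[
\T^p=\sup_\tau\bigg\|\frac1{u_\tau}\,\E\Big[w_\infty\Big(\sup_{s\ge\tau}u_s+\int_\tau^\infty\frac{\dd\Gamma}{w_-}\Big)^p\,\Big|\,\F_\tau\Big]\bigg\|_\infty
\]
and $\T^*$ is obtained by exchanging $(u,p)$ with $(w,p')$. The two weights need not be related, the exponents on the two sides may differ, and the weak type constant is comparable to $\T^*$ alone.

\medskip

In an arbitrary filtration these equivalences hold for a class slightly larger than Wang's: we ask only that $Y$ become differentially subordinate after a predictable drift is added. Thus all upper bounds apply to Wang's class. The lower bounds apply to it in Brownian and L\'evy filtrations, in binary filtrations with any measure, and whenever one of the weights is continuous. We show by an example that they can fail for Wang's class when atoms split into three parts. For stochastic integrals the equivalences hold in every filtration, with $\Gamma$ replaced by the variation of $\langle u,w\rangle$.

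\medskip

Estimates with the sharp power of $Q_p(w)$ are due to Wittwer \cite{Wit} in the dyadic case, and to Thiele--Treil--Volberg \cite{TTV} and Lacey \cite{Lac} for discrete filtrations. Continuous time was treated in \cite{DP19,DP}. Recently Gon\c{c}alves and Lorist \cite{GL} refined the estimate for continuous-time sparse operators to two-weight mixed $A_p$--$A_\infty$ bounds of strong and weak type. Conde Alonso, Lorist and Rey \cite{CLR} found sparse bounds that retain cancellation. For two weights, these methods give sufficient conditions.

\medskip

The closest earlier result is that of Nazarov, Treil and Volberg \cite{NTV}, for the dyadic filtration and $p=2$. They characterized the uniform two-weight boundedness of Haar multipliers by the $A_2$ condition, two square function conditions, and two testing conditions for a positive operator $T_0$. Our process $\Gamma$ is the continuous-time form of the coefficients of $T_0$, and the product rule \eqref{product} below corresponds to their passage to weighted Haar functions.

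For $p\ne2$, an example of Nazarov shows that testing on indicators does not control an individual Haar multiplier. It is discussed by Vuorinen \cite{Vuo}, who obtained a characterization by quadratic testing over families of cubes. See also \cite{LSU2} for maximal truncations and \cite{LT} for paraproducts. We find that for the whole family of multipliers, the $A_p$ condition and two explicit tests on indicators suffice for every $p$. For $p=2$ this shows that the square function conditions of \cite{NTV} follow from the others.

\medskip

Our proof estimates $Y$ under the weighted measure. There it is a martingale plus a Girsanov drift, and the drifts are controlled by $\Gamma$. The use of Girsanov's theorem in weighted inequalities is classical \cite{DM,Kaz}. For the converse we choose $Y$ so that its drift is as large as possible.

\section{Definitions and Main Results}

Fix a filtered probability space with the usual conditions and $\F=\F_\infty$. Discrete filtrations are regarded as piecewise constant ones. Martingales are c\`adl\`ag, with values in separable real Hilbert spaces. Brackets vanish at time $0$, and integrals run over $(0,\infty)$ unless indicated otherwise. We write
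\[
[Z]=[Z,Z],\qquad \bar Z_t=\sup_{s\le t}|Z_s|,\qquad Z^*=\bar Z_\infty ,
\]
and $\langle Z,w\rangle$ for the compensator of $[Z,w]$. For semimartingales $X,Z$ we put
\[
|\dd X||\dd Z|=\Big(\frac{\dd[X]}{\dd C}\,\frac{\dd[Z]}{\dd C}\Big)^{1/2}\dd C,\qquad C=[X]+[Z].
\]
Implicit constants are absolute unless they carry a subscript, and $0/0=0\cdot\infty=0$.

A \emph{weight} is a non-negative uniformly integrable martingale $w$; it may vanish. We write $\PP_w$ for the finite measure $w_\infty\PP$ and $\E_w$ for its integral. If $\phi\in L^1(u)$, then $\phi_t=\E[u_\infty\phi\,|\,\F_t]/u_t$ is a $\PP_u$-martingale. Likewise $\psi_t=\E[w_\infty\psi\,|\,\F_t]/w_t$. The letter $\phi$ always goes with $u$, and $\psi$ with $w$.

\begin{definition}
Let $X$ be a uniformly integrable martingale and $Y$ a local martingale with $|Y_0|\le|X_0|$. The pair $(X,Y)$ belongs to
\begin{itemize}
\item $\cI$ if $\dd Y=H\,\dd X$ for a predictable process $H$ of linear contractions;
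\item $\cD$ if $\dd[Y]\le\dd[X]$;
\item $\cC$ if $\dd[Y+K]\le\dd[X]$ for some predictable process $K$ of finite variation with $K_0=0$.
\end{itemize}
\end{definition}

Thus $\cI\subset\cD\subset\cC$, and $\cD$ is Wang's class.

\begin{definition}
Suppose that $\E_wX^*<\infty$. For the class $\cC$, let $\Gamma(X,w)$ be the compensator of $\int|\dd X||\dd w|$. For the class $\cI$, let $\Gamma(X,w)=\int|\dd\langle X,w\rangle|$.
\end{definition}

Both processes exist by Lemma \ref{girsanov}. Theorems \ref{domination}--\ref{weighted} hold for $\cC$ and for $\cI$, each with its own $\Gamma$, and the word \emph{pair} refers to the chosen class.

Fix weights $u,w$ and write $\Gamma=\Gamma(u,w)$. We assume that $\E_wu^*<\infty$. Otherwise the choice $X=Y=u$ shows that no estimate of the kind considered here is possible. An \emph{increasing process} is adapted, right continuous and non-decreasing, with values in $[0,\infty]$.

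\begin{definition}
For increasing processes $U$ and $V$, set
\[
\Lambda(U,V)=\E_w\big[V_\infty(uU)^*\big]+\E_u\big[U_\infty(wV)^*\big]+\E\int U_-V_-\,\dd\Gamma .
\]
\end{definition}

Our first theorem is the domination together with its converse.

\begin{theorem}\label{domination}
\textup{(a)} For every pair with $X_\infty=u_\infty\phi$ and every bounded $\psi\ge0$,
\[
\E_w[\psi\,Y^*]\lesssim\Lambda(\bar\phi,\bar\psi).
\]
\textup{(b)} For bounded increasing processes $U$ and $V$,
\[
\Lambda(U,V)\le20\,\sup\E_w\big[V_\infty|Y_\infty|\big].
\]
The supremum is over pairs of real uniformly integrable martingales with $|X_\infty|\le u_\infty U_\infty$.

In particular, $\sup\{\E_wY^*:|X_\infty|\le u_\infty\}\simeq\Lambda(1,1)$.
\end{theorem}

To state the weighted estimates, put
\[
a_t=\sup_{s\ge t}u_s+\int_{(t,\infty)}\frac{\dd\Gamma}{w_-},\qquad
b_t=\sup_{s\ge t}w_s+\int_{(t,\infty)}\frac{\dd\Gamma}{u_-},\qquad a_\infty=b_\infty=0 .
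\]

\begin{definition}
Let $1<p,q<\infty$. If $p\le q$, set
\[
\T=\sup_\tau\frac{\|a_\tau\|_{L^q(w)}}{\PP_u(\tau<\infty)^{1/p}},
\]
where $\tau$ ranges over stopping times. If $q<p$ and $\frac1r=\frac1q-\frac1p$, set
\[
\T=\big\|(m^*)^{1/q}\big\|_{L^r(u)},\qquad m_t=\E[w_\infty a_t^q\,|\,\F_t]/u_t .
\]
Here the supermartingale in the numerator is taken c\`adl\`ag, and $\T=\infty$ if $a_0\notin L^q(w)$. The number $\T^*$ is defined in the same way, with $(w,u,b,q',p')$ in place of $(u,w,a,p,q)$.
\end{definition}

\begin{theorem}\label{form}
Let $\|\Lambda\|$ be the least constant $C$ such that
\[
\Lambda(U,V)\le C\|U_\infty\|_{L^p(u)}\|V_\infty\|_{L^{q'}(w)}
\]
for all increasing processes $U,V$. Then $\T+\T^*\lesssim_{p,q}\|\Lambda\|\le2(\T+\T^*)$.
\end{theorem}

This is a variant of known testing theorems for maximal and positive operators \cite{Saw,NTV,LSU1,HHL,GL}; the form of $\T$ for $q<p$ follows \cite{HHL}. We give a short proof that allows an arbitrary $\Gamma$.

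\begin{theorem}\label{weighted}
Let $1<p,q<\infty$, and let $N$ be the least constant such that
\[
\|Y^*\|_{L^q(w)}\le N\|\phi\|_{L^p(u)}
\]
for all pairs with $X_\infty=u_\infty\phi$. Define $N_{\rm weak}$ in the same way with $L^{q,\infty}(w)$. Then
\[
\T+\T^*\lesssim_{p,q}N\lesssim p'q\,(\T+\T^*),\qquad
N_{\rm weak}\simeq_{p,q}\sup_\tau\frac{\|b_\tau\|_{L^{p'}(u)}}{\PP_w(\tau<\infty)^{1/q'}} .
\]
The lower bounds hold already for real pairs and with $|Y_\infty|$ in place of $Y^*$.
\end{theorem}

The setting of \eqref{old} is $q=p$ and $u_\infty=w_\infty^{-1/(p-1)}$, where $\|\phi\|_{L^p(u)}=\|X_\infty\|_{L^p(w)}$. The factor $p'p$ then has the optimal order at both endpoints. Indeed, for $u=w=1$ we have $\T=\T^*=1$, while $N\ge\max\{p,p'\}-1$ in the dyadic filtration \cite{Bur}.

On $[0,1)$, let $\langle u\rangle_I$ be the average of $u$ over a dyadic interval $I$, and let $\Delta_Iu$ be half the difference of its averages over the two halves of $I$.

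\begin{corollary}\label{haar}
Let $1<p<\infty$. The operators
\[
\phi\mapsto\varepsilon_0\int_0^1u\phi+\sum_I\varepsilon_I(u\phi,h_I)h_I
\]
with finitely many non-zero coefficients in $[-1,1]$ are uniformly bounded from $L^p(u)$ to $L^p(w)$ if and only if there is $C$ such that, for all dyadic $J$,
\begin{gather*}
\langle u\rangle_J^{p-1}\langle w\rangle_J\le C,\qquad
\int_J\Big(\sum_{I\subseteq J}\frac{|\Delta_Iu||\Delta_Iw|}{\langle w\rangle_I}\chi_I\Big)^pw\le C\int_Ju,\\
\int_J\Big(\sum_{I\subseteq J}\frac{|\Delta_Iu||\Delta_Iw|}{\langle u\rangle_I}\chi_I\Big)^{p'}u\le C\int_Jw .
\end{gather*}
\end{corollary}

In the remaining two theorems, $\Gamma$, $\Lambda$ and $\T$ are those of the class $\cC$.

\begin{theorem}\label{wang}
\textup{(a)} The upper bounds for $Y^*$ in Theorems \ref{domination} and \ref{weighted} hold for $\cD$. Suppose that for every predictable time $\tau$, on $\{0<\tau<\infty\}$,
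\begin{equation}\label{P}
\E\big[|\Delta u_\tau\Delta w_\tau|\,\big|\,\F_{\tau-}\big]=\big|\E[\Delta u_\tau\Delta w_\tau\,|\,\F_{\tau-}]\big| .
\end{equation}
Then the converse bounds hold for $\cD$ as well, with $36$ in place of $20$.

\textup{(b)} There are weights $w>0$ on finite filtered spaces, with $Q=Q_2(w)$ arbitrarily large, such that for $p=q=2$ and $u_\infty=1/w_\infty$ the best constant for $\cD$ is $\lesssim Q^{1/2}$, while $\T\gtrsim(Q\log Q)^{1/2}$.
\end{theorem}

Condition \eqref{P} holds if one of the weights has no jumps at predictable times. It also holds in a \emph{binary} filtration, that is, a discrete one in which each atom splits into at most two.

As in \cite{DP}, stopping times $T^0\le T^1\le\dots$ are called sparse if $\PP(T^{j+1}<\infty\,|\,\F_{T^j})\le\frac12$ for all $j$. The associated operator is
\[
\mathcal S(X)=\sum_j\E\big[|X_\infty|\,\big|\,\F_{T^j}\big]\chi_{\{T^j<\infty\}} .
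\]

\begin{theorem}\label{sparse}
\textup{(a)} $\Lambda(1,1)\le20\sup_{\mathcal S}\E_w\mathcal S(u)$.

\textup{(b)} There are weights $w>0$ on finite binary filtrations, with $Q=Q_2(w)$ arbitrarily large, for which the best constant in $\|Y^*\|_{L^2(w)}\le N\|X_\infty\|_{L^2(w)}$ satisfies $N\simeq Q^{1/2}$, while a sparse operator has norm $\gtrsim Q^{1/2}\log Q$ on $L^2(w)$.
\end{theorem}

Taking $u_\infty=|X_\infty|$ in Theorems \ref{domination} and \ref{sparse}(a) gives $\E_gY^*\lesssim\sup_{\mathcal S}\E_g\mathcal S(X)$ for every weight $g$. By duality, the $L^p$ bounds for sparse operators in \cite{DP,GL}, $1<p<\infty$, therefore pass to the whole class $\cC$. This includes \eqref{old}.

\section{Two-sided Domination}

This section contains the proofs of Theorems \ref{domination} and \ref{wang}(a). We refer to \cite{JS} for stochastic calculus. If $C$ is increasing with $C_0=0$, then $\E_wC_\infty=\E\int w\,\dd C$, and this equals $\E\int w_-\dd C$ when $C$ is predictable. We use these identities without comment.

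Suppose that $X_\infty=u_\infty\phi$, so that $X_t=u_t\phi_t$. Considering continuous parts and jumps separately, we get
\begin{equation}\label{product}
\begin{aligned}
|\dd X||\dd Z|&\le|\phi_-||\dd u||\dd Z|+u\,|\dd\phi||\dd Z|,\\
\dd[X,Z]&=\phi_-\dd[u,Z]+u\,\dd[\phi,Z],
\end{aligned}
\end{equation}
where in the second line one of $X,Z$ is real. If $u$ can vanish, these formulas are read up to the times $\inf\{t:u_t<1/n\}$. Stopped at such a time, $\phi$ is a $\PP$-semimartingale. The corresponding intervals exhaust $\{u_->0\}$, which carries $\dd[X]$, $\dd[u]$ and $\dd\Gamma$.

We need two classical results. The first is Girsanov's theorem \cite[III.3.11]{JS}: if $Z$ is a local martingale and $\langle Z,w\rangle$ exists, then $Z-\int\dd\langle Z,w\rangle/w_-$ is a local $\PP_w$-martingale.

The second concerns a semimartingale $Z=Z_0+M+D$, where $M$ is a local martingale, $D$ is predictable of finite variation, and $M_0=D_0=0$. It states that
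\begin{equation}\label{davis}
\E M^*\lesssim\E[M]_\infty^{1/2}\le3\,\E[Z]_\infty^{1/2}.
\end{equation}
The first inequality is that of Davis \cite{Dav}; see \cite{MR} for Hilbert spaces. For the second, note that $\Delta D_\tau=\E[\Delta Z_\tau|\F_{\tau-}]$ at predictable times. Then apply L\'epingle's inequality \cite{Lep}, which says that $\E(\sum\E[\xi_n|\F_{n-1}]^2)^{1/2}\le2\E(\sum\xi_n^2)^{1/2}$ for adapted sequences.

\begin{lemma}\label{girsanov}
Let $(X,Y)$ be a pair with $\E_wX^*<\infty$. Then $\int|\dd X||\dd w|$ is locally integrable, $\langle Y,w\rangle$ exists, and $|\dd\langle Y,w\rangle|\le\dd\Gamma(X,w)$.
\end{lemma}

\begin{proof}
Let $\tau$ be the first time that $|X|$, $w$ or $\int|\dd X||\dd w|$ exceeds $n$. The jump of the integral at $\tau$ is at most $(n+|X_\tau|)(n+w_\tau)$, which is integrable. This proves the first claim. For $\cI$ we have $\dd\langle Y,w\rangle=H\,\dd\langle X,w\rangle$. For $\cC$, the process $[K,w]=\int\Delta K\,\dd w$ is a local martingale of finite variation. Hence $\langle Y,w\rangle$ is the compensator of $[Y+K,w]$, and $|\dd[Y+K,w]|\le|\dd X||\dd w|$.
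\end{proof}

The next lemma is a weighted form of Garsia's argument for Davis's inequality \cite{Gar}; compare \cite{BS}. It holds under any finite measure.

\begin{lemma}\label{garsia}
Let $Z$ be a semimartingale and $D$ an adapted process of finite variation such that $Z-D$ is a local martingale. For every increasing process $U$ and every local martingale $\Phi$,
\begin{align}
\E\int U\,\frac{\dd[Z]}{\bar Z}&\le7\,\E[U_\infty Z^*]+2\,\E\int U_-|\dd D|,\label{g1}\\
\E\int|\dd\Phi||\dd Z|&\le7\,\E[\Phi^*Z^*]+\E\int\bar\Phi_-|\dd D| .\label{g2}
\end{align}
\end{lemma}

\begin{proof}
By monotone convergence we may take $U$ bounded. Put $z=\bar Z+\epsilon$. Integration by parts gives
\[
\frac{\dd[Z]}{z}=\dd\Big(\frac{|Z|^2}{z}\Big)-2\,\frac{Z_-\cdot\dd Z}{z_-}+\big(|Z|^2-|\Delta Z|^2\big)\frac{\dd z}{zz_-}.
\]
Here $|Z|^2-|\Delta Z|^2=2Z\cdot Z_--|Z_-|^2\le2zz_-$. The process $\Theta=|Z|^2/z+2z$ lies between $0$ and $3z$, so $\int_0^tU_-\dd\Theta\le U_t\Theta_t\le3U_tz_t$. Moreover $\sum_{s\le t}\Delta U_s|\Delta Z_s|^2/z_s\le4U_tz_t$. Therefore
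\[
\int_0^tU\,\frac{\dd[Z]}z\le7U_tz_t-2\int_0^tU_-\frac{Z_-}{z_-}\cdot\dd Z .
\]
Localize, take expectations and let $\epsilon\to0$ to obtain \eqref{g1}. Inequality \eqref{g2} follows from two applications of \eqref{g1}, because
\[
2|\dd\Phi||\dd Z|\le\bar\Phi\,\dd[Z]/\bar Z+\bar Z\,\dd[\Phi]/\bar\Phi .\qedhere
\]
\end{proof}

The last lemma is a discrete form of L\'evy's description of reflected Brownian motion. We put $\sgn0=1$.

\begin{lemma}\label{reflection}
For an adapted real sequence $y_0,\dots,y_n$ there are adapted signs $H_k$ such that
\[
\max_k|y_k|\le|y_n|+\Big|\sum_{k<n}H_k(y_{k+1}-y_k)\Big| .
\]
\end{lemma}

\begin{proof}
Let $d_k=\sgn(y_k)(y_{k+1}-y_k)$, so that $d_k\le|y_{k+1}|-|y_k|$. Define $z_0=0$ and $z_{k+1}=z_k-\sgn(z_k)d_k$. Then $|z_{k+1}|\ge(|z_k|-d_k)_+$. The numbers $\rho_k=\max_{j\le k}|y_j|-|y_k|$ satisfy $\rho_0=0$ and $\rho_{k+1}\le(\rho_k-d_k)_+$. By induction $\rho_n\le|z_n|$.
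\end{proof}

\subsubsection*{Domination}
Write $U=\bar\phi$, $V=\bar\psi$ and $g_t=w_t\psi_t$. Then $X^*\le(uU)^*$. We may assume that $\Lambda(U,V)<\infty$. Since $g$ vanishes on $\{\psi_0=0\}$, we may multiply $X$ and $Y$ by the indicator of $\{\psi_0>\epsilon\}$ and let $\epsilon\to0$ at the end. So we may also assume that $\E_wX^*<\infty$. We now change the measure three times.

First we work under $\PP_g$. By Girsanov's theorem and Lemma \ref{girsanov}, the drifts of $X$ and $Y$ have expected variation at most $\E\,\Gamma_\infty(X,g)$. The martingale part of $Y$ is also that of $Y+K$, where $K=0$ for the class $\cI$. By \eqref{davis}, its expected maximum is $\lesssim\E_g[X]_\infty^{1/2}$. Since $2[X]_\infty^{1/2}\le X^*+\int\dd[X]/\bar X$, inequality \eqref{g1} gives
\begin{equation}\label{s1}
\E_w[\psi Y^*]=\E_gY^*\lesssim\E_gX^*+\E\,\Gamma_\infty(X,g).
\end{equation}

Next we work under $\PP_w$. Apply \eqref{product} to $g=w\psi$ and take compensators, using the first line for $\cC$ and the second for $\cI$. Then apply \eqref{g2} with $\Phi=\psi$ and $Z=X$. This gives
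\begin{equation}\label{s2}
\begin{aligned}
\E\,\Gamma_\infty(X,g)&\le\E\int V_-\dd\Gamma(X,w)+\E_w\int|\dd\psi||\dd X|\\
&\le2\,\E\int V_-\dd\Gamma(X,w)+7\,\E_w[V_\infty X^*].
\end{aligned}
\end{equation}

Finally we work under $\PP_u$. Applying \eqref{product} to $X=u\phi$, we get
\begin{equation}\label{s3}
\E\int V_-\dd\Gamma(X,w)\le\E\int U_-V_-\dd\Gamma+\E_u\int V_-|\dd\phi||\dd w| .
\end{equation}
Let $Z=wV$, so that $\dd Z=V_-\dd w+w\,\dd V$. Since $|\Delta\phi|\le2U$,
\[
\int V_-|\dd\phi||\dd w|\le\int|\dd\phi||\dd Z|+2\int Uw\,\dd V .
\]
Lemma \ref{garsia} applies to $Z$ under $\PP_u$ with $\dd D=V_-\dd\langle u,w\rangle/u_-+w\,\dd V$. Hence
\begin{equation}\label{s4}
\E_u\int V_-|\dd\phi||\dd w|\le7\,\E_u[U_\infty(wV)^*]+\E\int U_-V_-\dd\Gamma+3\,\E_u\int Uw\,\dd V .
\end{equation}
For the last term,
\[
\E_u\int Uw\,\dd V=\E\int uUw\,\dd V=\E_w\int uU\,\dd V\le\E_w[V_\infty(uU)^*].
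\]
Together, \eqref{s1}--\eqref{s4} prove Theorem \ref{domination}(a).

\subsubsection*{Converse}
Let $\mathcal N<\infty$ be the supremum in (b). Let $f$ and $g$ be the martingales closed by $u_\infty U_\infty$ and $w_\infty V_\infty$. Each of the three classes is preserved if $Y$ is stopped, or integrated against a predictable process with values in $[-1,1]$. Apply Lemma \ref{reflection} along finite sets of times and pass to the limit. For all real pairs with $|X_\infty|\le f_\infty$ we obtain
\begin{equation}\label{max}
\E_gY^*\le2\mathcal N .
\end{equation}
Since $uU\le f$, the choice $X=Y=f$ bounds the first term of $\Lambda$ by $2\mathcal N$.

The second term is at most $\E_fg^*$. For times $t_0<\dots<t_n$, Lemma \ref{reflection} gives $\max_kg_{t_k}\le g_{t_n}+|z|$ with $z=\sum H_k(g_{t_{k+1}}-g_{t_k})$. We have $\E_fg_t=\E_gf_t\le\mathcal N$ for each $t$. With $X_\infty=f_\infty\sgn z$,
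\[
\E_f|z|=\E[X_\infty z]=\E_g\sum_kH_k(X_{t_{k+1}}-X_{t_k})\le\mathcal N .
\]
So the second term is also at most $2\mathcal N$.

For the third term we first show that
\begin{equation}\label{drift}
\E\int V_-\dd\Gamma(X,w)\le4\mathcal N\qquad\text{for real $X$ with }|X_\infty|\le f_\infty .
\end{equation}
Suppose that $(X,Y)$ is a real pair, $Y_0=0$, and $\langle Y,w\rangle$ is non-decreasing. The process
\[
I_t=\int_0^tV_-\dd Y=\int_{[0,t]}(Y_t-Y_s)\,\dd V_s,\qquad V_{0-}=0,
\]
is bounded by $2V_\infty Y^*$, and $Iw-\int V_-\dd\langle Y,w\rangle$ is a local martingale. Localization and \eqref{max} give
\[
\E\int V_-\dd\langle Y,w\rangle\le2\,\E_gY^*\le4\mathcal N .
\]
For $\cI$, take for $H$ the sign of $\dd\langle X,w\rangle$. This proves \eqref{drift}.

For $\cC$, let $X^c,w^c$ be the continuous martingale parts. Let $\theta\ge0$ be predictable, with $\theta^2$ the density of the absolutely continuous part of $\dd[X^c]$ with respect to $\dd[w^c]$. Put
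\[
J_t=\sum_{0<s\le t}|\Delta X_s|\frac{\Delta w_s}{|\Delta w_s|}\,\chi_{\{|\Delta X_s|>\epsilon\}},\qquad
Y=\int\theta\,\dd w^c+J-K,
\]
where $K$ is the compensator of $J$. Then $\dd[Y+K]\le\dd[X]$. Moreover $\dd[Y+K,w]$ is the measure $|\dd X||\dd w|$ with the atoms where $|\Delta X|\le\epsilon$ removed. Letting $\epsilon\to0$ proves \eqref{drift}.

It remains to insert $U$. For $i\in\mathbb Z$ let $R_i=\inf\{t:U_t>2^i\}$, and let $X^i$ be closed by $2^iu_\infty\chi_{\{R_i<\infty\}}$. The disjoint intervals $(R_i,R_{i+1}]$ cover $\{U_->0\}$. On the $i$-th interval, $U_-\le2^{i+1}$ and $\dd\Gamma(X^i,w)=2^i\dd\Gamma$.

For signs $\varepsilon_i$ put $X^\varepsilon=\sum_{|i|\le k}\varepsilon_iX^i$, so that $|X^\varepsilon_\infty|\le2f_\infty$. For $|i|\le k$, the martingale $X^i$ is the average of $\varepsilon_iX^\varepsilon$ over all signs. The measure $\dd\Gamma(X,w)$ is even and sublinear in $X$, so $\dd\Gamma(X^i,w)$ is at most the average of $\dd\Gamma(X^\varepsilon,w)$. By \eqref{drift},
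\[
\sum_{|i|\le k}\E\int_{(R_i,R_{i+1}]}U_-V_-\dd\Gamma\le2\max_\varepsilon\E\int V_-\dd\Gamma(X^\varepsilon,w)\le16\mathcal N .
\]
Letting $k\to\infty$ completes the proof of Theorem \ref{domination}.

\subsubsection*{Wang's class}
Now let $\mathcal N$ be the supremum over $\cD$, and let $\Gamma$ be that of $\cC$. The bounds for the two maximal terms are unchanged. Let $P$ be a countable union of graphs of predictable times that contains the accessible jumps of $w$.

In the construction for $\cC$, replace $Y$ by $\int\chi_{P^c}\dd Y$. The process $\int\chi_{P^c}\dd J$ jumps only at totally inaccessible times, so its compensator is continuous. The new pair therefore lies in $\cD$, and the argument above gives $\E\int_{P^c}U_-V_-\dd\Gamma\le16\mathcal N$.

On $P$, condition \eqref{P} says that the measures $\dd\Gamma$ of $\cC$ and of $\cI$ agree. Since $\cI\subset\cD$, this part also contributes at most $16\mathcal N$. Thus $\Lambda(U,V)\le36\mathcal N$. The next section uses the class only through Theorem \ref{domination}, so Theorem \ref{wang}(a) follows.

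\section{Weighted Estimates for the Maximal Function}

We now prove Theorems \ref{form} and \ref{weighted} and Corollary \ref{haar}. Put $A=\int\dd\Gamma/w_-$. For $t<\infty$ let $\tilde a_t=u_\infty+\int_{(t,\infty)}\dd A$, and let $\tilde a_\infty=0$.

\begin{lemma}\label{doob}
Suppose that the variables $u_\tau$, with $\tau$ a stopping time, are uniformly integrable under $\PP_w$. Then $\|a_\tau\|_{L^q(w)}\le(1+q')\|\tilde a_\tau\|_{L^q(w)}$ for every $\tau$.
\end{lemma}

\begin{proof}
By Girsanov's theorem, $u+A$ is a local $\PP_w$-submartingale. Localization and uniform integrability give $u_s\le\E_w[\tilde a_s|\F_s]$. On $\{\tau\le s\}$ this is at most $\E_w[\tilde a_\tau|\F_s]$. Now apply Doob's inequality.
\end{proof}

\subsubsection*{Upper bound for the form}
We may take $U$ and $V$ bounded. We claim that
\begin{equation}\label{Ua}
\|(Ua)^*\|_{L^q(w)}\le\T\|U_\infty\|_{L^p(u)} .
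\end{equation}
Let $\tau_\lambda=\inf\{t:U_t>\lambda\}$. Since $a$ is non-increasing, $(U_ta_t)^q\le\int_0^\infty a_{\tau_\lambda}^q\dd(\lambda^q)$ for all $t$. If $p\le q$, the $\E_w$-integral of the right hand side is at most
\[
\T^q\int_0^\infty\PP_u(U_\infty>\lambda)^{q/p}\dd(\lambda^q)\le\T^q\|U_\infty\|_{L^p(u)}^q,
\]
by the embedding of $L^p$ into the Lorentz space $L^{p,q}$. If $q<p$, we use the identity $\E_wa_\tau^q=\E_u[m_\tau\chi_{\{\tau<\infty\}}]$. It bounds the same integral by $\E_u[m^*U_\infty^q]$, and H\"older's inequality gives \eqref{Ua}.

Set $U_{0-}=V_{0-}=0$. By Fubini's theorem and $\dd(UV)\le U\dd V+V\dd U$,
\[
\E\int U_-V_-\dd\Gamma\le\E\int_{[0,\infty)}(\Gamma_\infty-\Gamma_s)\,(U_s\dd V_s+V_s\dd U_s).
\]
The processes $\Gamma_\infty-\Gamma_s$ and $w_\infty\int_{(s,\infty)}\dd A$ have the same optional projection. So the part containing $\dd V$ is at most $\E_w[V_\infty(Ua)^*]$. The first term of $\Lambda$ obeys the same bound. By symmetry,
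\[
\Lambda(U,V)\le2\,\E_w[V_\infty(Ua)^*]+2\,\E_u[U_\infty(Vb)^*].
\]
Inequality \eqref{Ua} and its dual give $\|\Lambda\|\le2(\T+\T^*)$.

\subsubsection*{Lower bound for the form}
Assume that $\|\Lambda\|<\infty$. For bounded $\psi\ge0$,
\[
\E_w\Big[\psi\Big((uU)^*+\int U_-\dd A\Big)\Big]\le\Lambda(U,\bar\psi).
\]
Duality and Doob's inequality yield
\begin{equation}\label{op}
\Big\|(uU)^*+\int U_-\dd A\Big\|_{L^q(w)}\le q\,\|\Lambda\|\,\|U_\infty\|_{L^p(u)} .
\end{equation}
If $p\le q$, the choice $U=\chi_{[\tau,\infty)}$ gives $\T\le q\|\Lambda\|$.

Let $q<p$. Taking $U=1$ shows that $a_0\in L^q(w)$, so Lemma \ref{doob} applies. Put
\[
\rho_i=\inf\{t:m_t>2^i\},\quad U=\sum_{|i|\le k}2^{ir/p}\chi_{[\rho_i,\infty)},\quad
\Sigma=\sum_{|i|\le k}2^{ir/q}\,\PP_u(\rho_i<\infty).
\]
Summing a geometric series gives $\E_uU_\infty^{p/q}\lesssim_{p,q}\Sigma$. In the same way, the process $W=\sum_{|i|\le k}2^{ir/(pq)}\chi_{[\rho_i,\infty)}$ satisfies $W^q\lesssim_{p,q}U$, and hence $\E_uW_\infty^p\lesssim_{p,q}\Sigma$. We also have
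\[
u_\infty W_\infty+\int W_-\dd A=\sum_{|i|\le k}2^{ir/(pq)}\tilde a_{\rho_i},\qquad
\E_wa_{\rho_i}^q\ge2^i\,\PP_u(\rho_i<\infty).
\]
Since $1+r/p=r/q$, Lemma \ref{doob} and \eqref{op} applied to $W$ give
\[
\Sigma\lesssim_q\sum_{|i|\le k}2^{ir/p}\,\E_w\tilde a_{\rho_i}^q
\le\E_w\Big(\sum_{|i|\le k}2^{ir/(pq)}\tilde a_{\rho_i}\Big)^q\lesssim_{p,q}\|\Lambda\|^q\,\Sigma^{q/p}.
\]
Thus $\Sigma\lesssim_{p,q}\|\Lambda\|^r$, and letting $k\to\infty$ gives $\T\lesssim_{p,q}\|\Lambda\|$. The bound for $\T^*$ is symmetric. This proves Theorem \ref{form}.

\subsubsection*{Strong and weak type}
Theorem \ref{domination}(a), duality, and Doob's inequality under $\PP_u$ and $\PP_w$ give $N\lesssim p'q\|\Lambda\|$. Theorem \ref{domination}(b) gives $\|\Lambda\|\le20N$. Together with Theorem \ref{form}, this is the strong type assertion.

Let $\mathcal W$ be the supremum in the weak type assertion. For bounded $\phi\ge0$, Theorem \ref{domination}(b) gives
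\[
\E_u[\phi\,b_\tau]\le\Lambda(\bar\phi,\chi_{[\tau,\infty)})\le20\,p'q'N_{\rm weak}\|\phi\|_{L^p(u)}\PP_w(\tau<\infty)^{1/q'} .
\]
Hence $\mathcal W\lesssim_{p,q}N_{\rm weak}$.

Conversely, let $U$ be bounded and put $\sigma=\inf\{t:u_tU_t>\lambda\}$. Then $\lambda\PP_w(\sigma<\infty)\le\E_u[U_\infty b_\sigma]$, so
\[
\|(uU)^*\|_{L^{q,\infty}(w)}\le\mathcal W\|U_\infty\|_{L^p(u)}.
\]
This controls the first term of $\Lambda(U,\chi_{[\tau,\infty)})$. The other two terms add up to at most $\E_u[U_\infty b_\tau]$. Therefore
\[
\Lambda(U,\chi_{[\tau,\infty)})\le(q'+1)\,\mathcal W\,\|U_\infty\|_{L^p(u)}\PP_w(\tau<\infty)^{1/q'},
\]
and this extends to all $U$ by monotone convergence.

Take $\psi=\chi_E$ and $\sigma_\lambda=\inf\{t:\psi_t>\lambda\}$. Then $\bar\psi=\int_0^1\chi_{[\sigma_\lambda,\infty)}\dd\lambda$ and $\PP_w(\sigma_\lambda<\infty)\le\PP_w(E)/\lambda$. Since $\Lambda$ is sublinear in $V$, Theorem \ref{domination}(a) gives
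\[
\E_w[\chi_EY^*]\lesssim_{p,q}\mathcal W\,\|\phi\|_{L^p(u)}\PP_w(E)^{1/q'}.
\]
Taking for $E$ the level sets of $Y^*$ finishes the proof of Theorem \ref{weighted}.

\subsubsection*{Haar multipliers}
In the dyadic filtration, the operators of Corollary \ref{haar} give the real pairs of the class $\cI$, stopped at finite times. The jump of $\Gamma$ when $I$ is split equals $|\Delta_Iu||\Delta_Iw|$. The three conditions are necessary by Theorem \ref{weighted}; for the first one, use $a_t\ge u_t$.

Conversely, the first condition implies that $\E_wu_\tau^p\le C\,\E u_\infty$ for all $\tau$, and that $w_\infty u_\infty^p\le Cu_\infty$. The process $\Gamma$ always exists in this filtration, so Lemma \ref{doob} applies. Together with the second condition it gives $\E_wu^*<\infty$ and $\T<\infty$. Symmetrically $\T^*<\infty$, and Theorem \ref{weighted} completes the proof.

\section{Comparison with Sparse Operators}

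It remains to prove Theorem \ref{sparse} and Theorem \ref{wang}(b).

\subsubsection*{The sparse bound}
Let $\mathfrak s=\sup_{\mathcal S}\E_w\mathcal S(u)$, and note that
\[
\E_w\mathcal S(u)=\E\sum_ju_{T^j}w_{T^j}\chi_{\{T^j<\infty\}}.
\]
For a non-negative supermartingale $R$, define $T^0=0$ and $T^{j+1}=\inf\{t>T^j:R_t>2R_{T^j}\}$. This sequence is sparse, and $R^*$ is at most twice the value of $R$ at the last finite $T^j$. Taking in turn $R=u$, $R=w$ and $R=\sqrt{uw}$, we get
\[
\E_wu^*\le2\mathfrak s,\qquad\E_uw^*\le2\mathfrak s,\qquad\E(uw)^*\le4\mathfrak s .
\]
So Theorem \ref{sparse}(a) follows from
\begin{equation}\label{four}
\E\int|\dd u||\dd w|\le4\,\E(uw)^* .
\end{equation}

To prove \eqref{four} we use the concavity of $R=\sqrt{uw}$, in the spirit of \cite[Lemma 3.3]{NTV}. We may stop when $u$ or $w$ falls below $1/n$. Put $x=\int\dd u^c/u_-$, $y=\int\dd w^c/w_-$, $\alpha=u/u_-$ and $\beta=w/w_-$. By It\^o's formula, $R+C$ is a local martingale, where $C$ is the increasing process with continuous part $\frac18\int R\,\dd[x-y]$ and jumps $\frac12R_-(\sqrt\alpha-\sqrt\beta)^2$. We have
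\[
|\dd x||\dd y|\le\dd[x,y]+\tfrac12\dd[x-y],\qquad(\alpha-1)(1-\beta)\le(\sqrt\alpha-\sqrt\beta)^2 .
\]
Hence $|\dd u||\dd w|\le\dd[u,w]+4\bar R_-\dd C$. Up to a local martingale starting at zero, the integral of the right hand side over $(0,t]$ equals
\[
R_t^2-R_0^2-4\int_0^t\bar R_-\dd R\le R_t^2+4\bar R_t(\bar R_t-R_t)\le4\bar R_t^2 .
\]
Localization gives \eqref{four}.

\subsubsection*{The weight}
Let $n\ge4$ be a perfect square, $L=4^n$ and $\delta=1/(4\sqrt n)$. Consider a game with rounds $k=0,\dots,L-1$. Each round starts with $\mu=1$ and runs as follows.
\begin{itemize}
\item A coin showing heads with probability $\frac14$ is tossed until the first tail or the $n$-th head.
\item Each head is followed by a \emph{sign step}. In it $\mu$ changes by $\pm\delta$ with equal probabilities, unless $\mu$ has already reached $1\pm\frac14$.
\item In the last step of the round, the game passes to the next round with probability $\mu/4$. Otherwise it ends.
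\end{itemize}
This defines a binary filtration. Each round is passed with probability $\frac14$. Let $\ell$ be the round in which the game ends, with $\ell=L$ if all rounds are passed. The words ``during round $k$'' refer to the times from its start until just before its last step.

Set $w_\infty=4^{-L}$ on $\{\ell=L\}$. Working backwards, define $w_\infty$ on $\{\ell=k\}$ by prescribing the value of $w$ just before the last step of round $k$. This value is $L^24^{-k}$ after $n$ heads and $L4^{-k}$ after a tail. Then $w$ does not move in sign steps. After $i$ heads and no tail it equals $4^{-k}(L+4^i(L-1))$. Passing a round at least halves $w$, so ending the game multiplies $w$ by a factor in $[1,2]$.

Let $u_\infty=1/w_\infty$. Then $u_\infty\le4^\ell/L$ on $\{\ell<L\}$. The value of $u$ on passing round $k$ is therefore a number $4c_k$ with $4^k\le c_k\le2\cdot4^k$. During round $k$,
\begin{equation}\label{sizes}
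\begin{gathered}
u_t=c_k\mu_t+e_t,\quad0\le e_t\le4^k/L,\qquad L4^{-k}\le w_t\le L^24^{-k},\\
\E[w_\infty\chi_{\{\ell\ge j\}}\,|\,\F_t]\lesssim L4^{k-2j}\quad(j>k).
\end{gathered}
\end{equation}
In particular $Q\simeq L^2$ and $\|u_\infty\|_{L^2(w)}^2=\E u_\infty\simeq1$. Let $B_k$ be the event that round $k$ has $n$ heads and $\ell=k$. Then $\PP_w(B_k)\simeq L16^{-k}$.

\subsubsection*{The best constant}
At each step $\Delta\Gamma\le2w_-\max|\Delta u|$. In round $k$, the jump $\Delta\Gamma$ is thus $\lesssim4^kw_-/L$ at a toss and $\lesssim4^kw_-$ at the last step. It vanishes at sign steps. Fix a time $t$ during round $k$. Then $a_t\lesssim4^\ell$, and \eqref{sizes} gives
\[
\E[w_\infty a_t^2|\F_t]\lesssim16^kw_t+\sum_{k<j\le L}L4^k\lesssim L^2u_t .
\]

Let $W_j$ be the largest value of $w_s$, $s\ge t$, during round $j$, with $W_j=0$ if that round is not played. Then $b_t\lesssim\sum_{j\ge k}W_j$. The variable $W_j$ is known just before the last step of round $j$, when $u\lesssim4^j$ and $w\le L^24^{-j}$. By Doob's inequality and \eqref{sizes},
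\[
\E[u_\infty W_j^2|\F_t]\lesssim4^j\,\E[W_j^2|\F_t]\lesssim L^2\,\E[w_\infty\chi_{\{\ell\ge j\}}|\F_t]\lesssim L^216^{k-j}w_t .
\]
Minkowski's inequality gives $\E[u_\infty b_t^2|\F_t]\lesssim L^2w_t$. Once the game is over, both estimates are trivial. Hence $\T+\T^*\lesssim L$. Since $\T^2\ge Q$, Theorem \ref{weighted} shows that $N\simeq L$.

Now let $T^j$ be the successive times at which a toss is about to be made. After each of them, a further toss occurs with probability at most $\frac14+\frac34\cdot\frac5{16}<\frac12$. So the sequence is sparse. On $B_k$ we have $\mathcal S(u)\gtrsim n4^k$. Summing over the $L$ rounds gives $\|\mathcal S(u)\|_{L^2(w)}\gtrsim nL$. As $n\simeq\log Q$, this proves Theorem \ref{sparse}(b).

\subsubsection*{Three outcomes}
Merge each toss with the sign step that follows it. This gives a coarser filtration, with at most three outcomes per step, in which we still have $Q\simeq L^2$.

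Let $(X,Y)\in\cD$ in the coarse filtration. Write a merged increment of $X$ as $\xi+\eta$, where $\xi$ and $\eta$ are the increments at the toss and at the sign step. Write that of $Y$ as $\xi'+\eta'$. On a tail $\eta=\eta'=0$, so $|\xi'|\le|\xi|$ there. The same holds on a head, because $\xi$ and $\xi'$ are centered. Averaging over the sign gives $|\eta'|^2\le|\xi|^2+|\eta|^2$.

Put $Y''=\sum\eta'$. Then $Y-Y''$ is differentially subordinate to $X$ in the binary filtration. Also $Y''$ is a $\PP_w$-martingale, because $w$ does not move in sign steps. With $[X]$ taken in the binary filtration,
\[
\E_w(Y''^*)^2\le4\,\E_w[X]_\infty\le4N^2\|X_\infty\|_{L^2(w)}^2 .
\]
The last inequality follows by averaging over transforms of $X$ by random signs. The best constant for $\cD$ in the coarse filtration is therefore at most $3N\lesssim L$.

On the other hand, consider a merged step of round $k$ at which $\mu$ can still move. On a head, $\Delta w\ge w_-$ and $|\Delta u|\ge4^k\delta/2$. So $\Delta\Gamma\ge4^k\delta w_-/8$. Let $\nu$ be the number of such steps in the round.

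Conditionally on $n$ heads, the mean of $\nu$ is at least $n$ times the probability that $\mu$ is not absorbed. It also equals the mean of the final value of $(\mu-1)^2/\delta^2$, which is at least $n$ times the probability that $\mu$ is absorbed. Hence it is at least $n/2$. Whatever the value of $\mu$, the game then ends with probability at least $\frac{11}{16}$. It follows that
\[
\T^2\gtrsim\E_wa_0^2\gtrsim\sum_{k<L}L16^{-k}(4^k\delta n)^2\simeq nL^2 .
\]
This proves Theorem \ref{wang}(b).

\medskip

The example also explains the drift in the definition of $\cC$. Perform the merged steps at the jump times of an independent Poisson process of rate one. Then \eqref{P} holds. Each increment of $\Gamma$ is multiplied by an independent waiting time of mean one, so $\T\gtrsim\sqrt nL$ by Jensen's inequality. By Theorem \ref{wang}(a), the best constant for $\cD$ is now $\gtrsim\sqrt nL$. Thus, for Wang's class, the best constant is not determined by the law of the successive values of the weights, even up to an absolute factor.

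\end{document}
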